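# Extended equation for nonlinear waves in a liquid with gas bubbles at arbitrary heat transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weakly nonlinear waves generated by a periodic source in a liquid with gas bubbles are considered. Viscosity, surface tension and radial inertia are included. The nonlinear heat equation inside the bubbles is kept in place of the nearly isothermal approximation. An explicit one-way equation is derived and is proved to give the pressure with relative error $O(\varepsilon^2)$ at all distances, where $\varepsilon$ is the amplitude. The estimate is uniform from adiabatic to isothermal bubbles, and the acoustic Reynolds number may have any fixed size. Equations of every higher order are also constructed and justified. A Burgers–Korteweg–de Vries equation with a half-order derivative is obtained as a limiting case, with an error bound.

## 1. Introduction

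A small amount of gas in the form of bubbles makes a liquid strongly nonlinear, dispersive and dissipative. Long waves in such a mixture are classically described by the Burgers and Korteweg–de Vries equations and by their combination [1, 2].

Heat transfer is often the main cause of damping. It is governed by the parameter $D$, the squared ratio of the thermal penetration length to the bubble radius. The linear response of a bubble is known for all $D$, and nonlinear pressure laws are known for $D\gg1$ and $D\ll1$ [3]. Formal wave equations in which heat transfer enters through a memory integral go back to [2]; see also [3–5].

Kudryashov and Sinelshchikov [6] added terms of the next order to the Burgers equation and obtained an extended equation of the form
$$v_t+b_1vv_x+b_2v_{xxx}-b_3v_{xx}-b_4(vv_x)_x+b_5v_{xt}=0 .$$
In [7] they included the compressibility of the liquid and treated the dispersive scaling too. Among rigorous results, Lai and Weinstein [8] constructed small periodic pulsations of one heat-conducting bubble at fixed parameters. Nikolić and Rauscher [9] studied the solvability of an acoustic equation coupled to the Rayleigh–Plesset equation.

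The extended equations of [6, 7] are formal, and they require $D\gg1$. Their thermal damping is proportional to $1/D$, whereas the true damping is largest at intermediate $D$ and vanishes as $D\to0$.

Our purpose is to remove both restrictions for periodic waves. We derive one extended equation for all $D\in(0,\infty)$ and prove an error estimate whose constant does not depend on $D$. We know of no earlier estimate of this kind for the model with heat conduction, even at leading order.

Section 2 presents the model, and Section 3 the response of a bubble. The extended equation and the main theorem are given in Section 4. The theorem is proved in Sections 5 and 6. Section 7 treats the two limiting regimes.

## 2. System of equations for waves in a liquid with heat-conducting bubbles

We use the homogeneous one-dimensional model. The liquid is incompressible and has constant temperature, and its viscosity acts only at the bubble walls. The bubbles are identical and spherical, and they move with the liquid. The gas is ideal, with adiabatic exponent $\gamma>1$, and its pressure is uniform within each bubble [3, 10].

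Let $R_0$ and $p_0$ be the unperturbed radius and gas pressure, $V_0$ the gas volume per unit mass of the mixture, and $\omega$ the frequency of the source. We measure time $t$ in units of $1/\omega$, the Lagrangian mass coordinate $x$ in units of $\omega^{-1}\sqrt{p_0/V_0}$, velocity $u$ in units of $\sqrt{p_0V_0}$, and pressure in units of $p_0$.

Denote by $w=(R/R_0)^3$ the bubble volume, by $p$ the gas pressure, and by $P$ the excess pressure of the mixture. The conservation laws and the Rayleigh–Plesset equation are
$$w_t=u_x,\qquad u_t+P_x=0, \tag{2.1}$$
$$P=p-1-\sigma(w^{-1/3}-1)-\eta\frac{w_t}{w}-\delta\Big(w^{-1/3}w_{tt}-\tfrac16w^{-4/3}w_t^2\Big). \tag{2.2}$$
The parameters are
$$\sigma=\frac{2\sigma_l}{R_0p_0},\qquad \eta=\frac{4\rho_l\nu_l\omega}{3p_0},\qquad \delta=\frac{\rho_lR_0^2\omega^2}{3p_0},\qquad D=\frac{\chi_g}{\omega R_0^2}.$$
Here $\sigma_l,\rho_l,\nu_l$ are the surface tension, density and kinematic viscosity of the liquid, and $\chi_g$ is the thermal diffusivity of the gas. We assume $0\le\sigma<3$ and $\eta,\delta\in[0,1]$.

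Put $g=(\gamma-1)/\gamma$. Along particle paths, the dimensionless gas temperature obeys
$$\frac pT\,T_t-gp_t=D\operatorname{div}(K(T)\nabla T),$$
with $T=1$ at the wall. The conductivity $K$ is analytic near $T=1$, with $K(1)=1$ and $K'(1)=K_1$.

We label a gas particle by its unperturbed radius $r\in[0,1]$ and write
$$(Mh)(r)=3r^{-3}\int_0^rh(r')r'^2dr'.$$
By conservation of mass, the current radius of the particle is $r(MT/p)^{1/3}$. For $\varphi=Tp^{-g}$ we obtain
$$\begin{gathered}\varphi_t=Dr^{-2}(r^2B\varphi_r)_r,\qquad B=p^{-1/3}(MT)^{4/3}K(T)/T,\\ \varphi|_{r=1}=p^{-g},\qquad w=p^{-1/\gamma}\bar\varphi,\qquad \bar\varphi=(M\varphi)|_{r=1},\end{gathered}\tag{2.3}$$
with no heat source at $r=0$.

We look for solutions on $x\ge0$ that are $2\pi$-periodic in $t$ and satisfy
$$P(0,t)=\varepsilon f(t),\qquad P\to0\ \text{ as } x\to\infty. \tag{2.4}$$
The function $f$ is real, smooth and periodic, with zero mean. Denote the time average by $\langle\cdot\rangle$. Then (2.1) gives $\langle P\rangle=0$ for all $x$.

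## 3. Response of a bubble at arbitrary heat transfer

We write $v=\sum v_ne^{int}$. A homogeneous operator $H_m$ of degree $m$ is identified with its symmetric symbol:
$$H_m(v)_n=\sum_{n_1+\dots+n_m=n}H_m(n_1,\dots,n_m)\,v_{n_1}\cdots v_{n_m}.$$
Suppose that a holomorphic map on a ball of radius $\rho$ in $\ell^1(\mathbb Z)$ commutes with time shifts and is bounded by $C$. By Cauchy's inequality and polarization, the symbols of its Taylor terms are bounded by $C(e/\rho)^m$.

The signs $\lesssim$, $\asymp$ and $O(\cdot)$ refer to constants independent of $\varepsilon,D,\eta,\delta$ and of the frequencies.

Put $q=\ln p$. For $n\ne0$ let $\kappa_n=\sqrt{in/D}$ and
$$\psi_n=\frac{\sinh\kappa_nr}{r\sinh\kappa_n},\qquad \chi_n=M\psi_n=\frac{3\psi_n'}{\kappa_n^2r},\qquad \Theta_n=\chi_n(1)=\sum_{j\ge1}\frac6{\pi^2j^2+\kappa_n^2}.$$
For $n=0$ these three quantities equal $1$.

**Lemma 1.** *There is a ball in $\ell^1$, independent of $D$, such that for $q$ in this ball problem (2.3) has a unique periodic solution close to $1$ in $\ell^1(\mathbb Z;W^{1,1}(0,1))$. The solution is holomorphic in $q$ and bounded independently of $D$. With $F=(B-1)\varphi_r$ it satisfies*
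$$\bar\varphi_n=\Theta_n\,(e^{-gq})_n+\int_0^1\chi_nF_n\,r^3dr. \tag{3.1}$$

*Proof.* Each harmonic satisfies
$$\kappa_n^2\varphi_n=r^{-2}\big(r^2(\varphi_n'+F_n)\big)',\qquad \varphi_n(1)=(e^{-gq})_n .$$
For $n=0$ this means $\varphi_0'=-F_0$.

For $n\neq0$, omit the index and put $\zeta=\sinh(\kappa(1-r))/(\kappa r)$. Then $r^2(\psi'\zeta-\psi\zeta')=1$, and variation of constants gives
$$\varphi'(r)+F(r)=\varphi(1)\psi'(r)-\int_0^1\psi'(r_<)\zeta'(r_>)F(r')r'^2dr', \tag{3.2}$$
where $r_<=\min(r,r')$ and $r_>=\max(r,r')$.

Let $b=|\kappa|$, so that $\operatorname{Re}\kappa=b/\sqrt2$. The explicit formulas yield
$$|\psi'|\lesssim\frac{(1+b)b^2r}{(1+br)^2}e^{-b(1-r)/\sqrt2},\qquad |\zeta'|\lesssim\frac{1+br}{(1+b)r^2}e^{b(1-r)/\sqrt2}. \tag{3.3}$$
The kernel in (3.2), including the factor $r'^2$, is therefore at most
$$Cb\,(1+b|r-r'|)\,e^{-b|r-r'|/\sqrt2}.$$
Its integral in $r$ is bounded independently of $b$. From (3.3) we also have $\|\psi'\|_{L^1}\lesssim1$ and $\|\chi\|_{L^\infty}\lesssim(1+b)^{-1}$. Hence
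$$\|\varphi_n'\|_{L^1}\lesssim|\varphi_n(1)|+\|F_n\|_{L^1}$$
uniformly in $n$ and $D$.

The space $\ell^1(\mathbb Z;L^\infty)$ is a Banach algebra. It contains $\ell^1(\mathbb Z;W^{1,1})$, and $M$ is bounded on it. So $F$ is a holomorphic function of $(q,\varphi-1)$ with values in $\ell^1(\mathbb Z;L^1)$. It does not involve $D$, and it vanishes to second order at the origin. The contraction principle gives the solution.

Finally, (3.1) follows for $n\ne0$ from (3.2) and $\kappa^2\bar\varphi=3(\varphi'+F)|_{r=1}$. For $n=0$ it follows by integration by parts. ∎

The symbols of $\varphi$ are thus bounded by $C^m$. A weight $|n|^s$ multiplies the bound for the $m$th Taylor term only by $m^s$, so $\varphi$ has as many time derivatives as $q$. Integrating (2.3) in $r$ shows that $\varphi$ is a classical solution when $q$ is sufficiently smooth.

Expanding (3.1), we find $w=1-\Phi^{-1}q+W_2(q)+\dots$, where
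$$\Phi_n=\frac{\gamma}{1+(\gamma-1)\Theta_n}$$
is the known linear stiffness [3], and
$$W_2(n_1,n_2)=\frac1{2\gamma^2}+\frac{g}{2\gamma}(\Theta_{n_1}+\Theta_{n_2})+\frac{g^2}2\Theta_n-\frac g2\int_0^1\chi_n(\beta_{n_1}\psi_{n_2}'+\beta_{n_2}\psi_{n_1}')r^3dr. \tag{3.4}$$
Here
$$\beta_n=-\tfrac13+\tfrac43g(1-\chi_n)+g(K_1-1)(1-\psi_n)$$
is the symbol of the linear part of $B$.

The series for $\Theta_n$ is a convex combination of numbers $1/(1+i\xi)$ with real $\xi$. Therefore $\Phi_n$ lies in the disc with diameter $[1,\gamma]$. For $n>0$ the same series gives
$$\operatorname{Im}\Phi_n\asymp\min\Big(\frac nD,\sqrt{\frac Dn}\Big),\quad|\Phi_n-1|\lesssim\frac nD,\quad|\Phi_n-\gamma|\lesssim\sqrt{\frac Dn},\quad\Big|\frac{d\Phi_n}{dn}\Big|\lesssim\frac1n. \tag{3.5}$$

By the inverse function theorem, $p$ is a holomorphic function of the compression $y=1-w$, uniformly in $D$. Equation (2.2) becomes
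$$P=Sy+\mathcal Q[y],\qquad S_n=\Phi_n-\frac\sigma3+i\eta n-\delta n^2. \tag{3.6}$$
The series $\mathcal Q$ starts with the quadratic symbol
$$\mathcal Q_2=\Phi_{n_1}\Phi_{n_2}\Big(\frac12+\Phi_nW_2\Big)-\frac{2\sigma}9+\frac{i\eta n}2-\frac\delta6(n_1^2+n_1n_2+n_2^2). \tag{3.7}$$
Put $E_n=1+\eta|n|+\delta n^2$. The norm $\sum E_n|y_n|$ controls $y$, $\eta y_t$, $\sqrt\delta\,y_t$ and $\delta y_{tt}$ in $\ell^1$. Hence
$$|\mathcal Q_m|\le C^mE_{n_1}\cdots E_{n_m}. \tag{3.8}$$

## 4. Extended equation for nonlinear waves

Invert (3.6) as $y=S^{-1}(P-Q[P])$, where $Q=\sum_{m\ge2}Q_m$. In particular, $Q_2=\mathcal Q_2/(S_{n_1}S_{n_2})$. Convergence is proved in Lemma 3.

Let $k$ be the Fourier multiplier
$$k_n=in/\sqrt{S_n},$$
with the principal root. For $n>0$ the number $k_n$ lies in the open first quadrant, and $k_{-n}=\overline{k_n}$.

With $P=\varepsilon v$, system (2.1) reduces to
$$v_{xx}=k^2(v-Q^\varepsilon[v]),\qquad Q^\varepsilon[v]=\varepsilon^{-1}Q[\varepsilon v]. \tag{4.1}$$
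Conversely, a solution of (4.1) determines $w$ and $\varphi$ as above, and $u$ is the zero-mean solution of $u_t=-P_x$.

To isolate the outgoing wave we treat $x$ as the evolution variable and use an invariance equation. Both devices are standard in the theory of invariant manifolds [11, 12].

Let $G$ be a polynomial operator on functions of zero mean, with derivative $G'$. Define $z$ by
$$v_x+kv=k(G[v]+z). \tag{4.2}$$
Differentiating, we find that (4.1) is equivalent to
$$z_x-kz+G'[v]kz=kG[v]+G'[v]kv-kQ^\varepsilon[v]-G'[v]kG[v]. \tag{4.3}$$

Take $G=G^N=\sum_{m=2}^N\varepsilon^{m-1}G_m$. The terms of degree at most $N$ on the right of (4.3) cancel if, for $n\neq0$,
$$(k_n+k_{n_1}+\dots+k_{n_m})\,G_m=k_nQ_m+\text{symbol of}\sum_{\substack{i+j=m+1\\ i,j\ge2}}i\,G_i(v,\dots,v,kG_j(v)). \tag{4.4}$$
The factor on the left has positive real part, so (4.4) determines every $G_m$. Dropping $z$ gives the equation of order $N$:
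$$v_x+kv=kG^N[v]. \tag{4.5}$$

For accuracy $O(\varepsilon^2)$, the cubic term can be simplified. This gives the **extended equation**
$$\boxed{\,v_x+kv=\varepsilon\,kG_2(v)+\varepsilon^2k\big(\alpha_1v^3+\alpha_2\langle v^2\rangle v\big)\,} \tag{4.6}$$
with
$$G_2(n_1,n_2)=\frac{k_n\,\mathcal Q_2(n_1,n_2)}{S_{n_1}S_{n_2}(k_n+k_{n_1}+k_{n_2})}.$$

To define the constants, let $\Gamma=1$ if $D\ge1$ and $\Gamma=\gamma$ if $D<1$. Put
$$c^2=\Gamma-\frac\sigma3,\qquad a_2=\frac{\Gamma(\Gamma+1)}2-\frac{2\sigma}9,\qquad a_3=\frac{\Gamma(\Gamma+1)(\Gamma+2)}6-\frac{14\sigma}{81},$$
$$Z_2=(\Gamma-1)\frac{6a_2-c^2\big(1+3(\Gamma-1)K_1\big)}{6-2\sigma},$$
$$\alpha=\frac{a_2}{2c^4},\qquad \alpha_1=\frac{a_3}{2c^6}-\frac{5a_2^2}{6c^8},\qquad \alpha_2=\frac{Z_2(\Gamma c^2-2a_2)}{2c^8}.$$
The term with $\alpha_2$ describes the change of the sound speed caused by the mean thermal state of the gas.

We assume that the damping is not negligible in comparison with nonlinearity and dispersion. For a fixed but arbitrary $\Lambda\ge1$ we require
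$$\Lambda\operatorname{Im}S_n\ge\max\{\delta n,\ \min(\varepsilon n,\sqrt\varepsilon)\}\quad\text{for all integers } n\ge1\text{ with }\delta n^2\le2\gamma. \tag{H}$$

This condition holds **for every $D>0$** if $\eta\ge\max(\varepsilon,\delta)/\Lambda$. That case contains the dissipative scaling $\eta\asymp\varepsilon$, $\delta\asymp\varepsilon^2$ of [6] and the dispersive scaling $\eta\asymp\delta\asymp\varepsilon$ of [7]. By (3.5), an inviscid liquid is also allowed if $D\ge1$, $\max(\varepsilon,\delta)\lesssim1/D$ and $\delta\gtrsim\varepsilon^2/D^2$.

The total damping is
$$d=\operatorname{Im}S_1\asymp\eta+\min(1/D,\sqrt D).$$
By (H), $\max(\varepsilon,\delta)\le\Lambda d$. Thus $\Lambda$ bounds the acoustic Reynolds number $\varepsilon/d$.

Let $X_s$ be the space of real functions with zero time average and finite norm
$$\|v\|_s=\sum_{n\ne0}|n|^s\sup_{x\ge0}e^{\lambda x}|v_n(x)|,\qquad \lambda=c_0d .$$
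The supremum is taken before the sum, as in the spaces of Chemin and Lerner [13].

**Theorem.** *Fix $\gamma,\sigma,K,\Lambda,f$, a number $s\ge0$ and an integer $N\ge2$. There are positive constants $\varepsilon_0,c_0,C$, depending only on these data, such that the following holds for all $0<\varepsilon\le\varepsilon_0$ and all $D,\eta,\delta$ satisfying (H).*

1. *Problem (2.1)–(2.4) has a classical time-periodic solution on $x\ge0$ with $\|P/\varepsilon\|_s\le C$.*
2. *Equations (4.6) and (4.5) have solutions $v$ and $v^N$ on $x\ge0$ that equal $f$ at $x=0$ and have norms at most $C$.*
3. *The errors satisfy*
$$\|P/\varepsilon-v\|_s\le C\varepsilon^2,\qquad \|P/\varepsilon-v^N\|_s\le C\,\frac{\varepsilon^N}{d}\le C\Lambda\,\varepsilon^{N-1}.$$

In particular, $|P-\varepsilon v|\le C\varepsilon^3e^{-c_0dx}$ for all $x\ge0$ and all $t$.

The proof also gives uniqueness. For large $s$ and any fixed ball in $X_s$, each of (4.1), (4.5) and (4.6) has at most one solution in that ball with boundary value $f$, once $\varepsilon$ is small enough.

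## 5. Estimates for the coefficients of the equation

Assume (H), and put
$$\mu_n=E_n/|S_n|,\qquad \ell_n=\operatorname{Re}k_n/|k_n|\quad(n\neq0).$$
Note that $\mu_0\asymp1$.

For nonzero frequencies $n_1,\dots,n_m$ with sum $n$, we order the indices so that $n_*=|n_1|$ is the largest modulus. We denote the second largest modulus by $L$. Constants and exponents $C$ may depend on $m$ unless this dependence is displayed.

From (3.5) and $\delta\lesssim d$ we have
$$S_n=c^2+O(dn^2),\qquad\text{and}\qquad k_n=in/c+O(d|n|^3)\ \text{ if } dn^2 \text{ is small}. \tag{5.1}$$

**Lemma 2.** *For $n\ne0$ the following estimates hold.*

(a) $1\lesssim\mu_n\lesssim\min(|n|,\varepsilon^{-1/2})$ *and* $1\lesssim|k_n|\lesssim|n|^{3/2}$.

(b) $1/\ell_n\lesssim\min(1/\varepsilon,\sqrt{|n|}/d)$ *and* $\varepsilon\mu_n/\ell_n\lesssim\sqrt\varepsilon+1/|n|$.

(c) $\operatorname{Re}k_n\gtrsim d+\min(\varepsilon n^2,1)$.

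(d) *If $n'$ is a sum of some of the $n_j$, then* $\mu_{n'}\lesssim L^C\mu_n$ *and* $|k_{n'}|\lesssim L^C|k_n|$.

(e) $|k_n+k_{n_1}+\dots+k_{n_m}|\gtrsim L^{-C}|k_n|$.

*Proof.* By symmetry we may take $n>0$. We have
$$\ell_n=\sin(\tfrac12\arg S_n)\ge\frac{\operatorname{Im}S_n}{2|S_n|},\qquad |S_n|\lesssim E_n\le3n^2 .$$

Call $n$ *high* if $\delta n^2>2\gamma$ or $\eta n>1$. If $\delta n^2>2\gamma$, then $\operatorname{Re}S_n\le-\delta n^2/2$. Otherwise, for high $n$, $\operatorname{Im}S_n\gtrsim E_n$. In both cases $|S_n|\asymp E_n$ and $\ell_n\gtrsim1$, and (a)–(c) follow.

For the remaining $n$ we have $E_n\asymp1$ and $|k_n|\gtrsim n$. Therefore
$$1/\ell_n\lesssim\mu_n/\ell_n\lesssim1/\operatorname{Im}S_n,\qquad \operatorname{Re}k_n\gtrsim n\operatorname{Im}S_n .$$
Now $\operatorname{Im}S_n\gtrsim d/\sqrt n$ by (3.5), and $\operatorname{Im}S_n\gtrsim\min(\varepsilon n,\sqrt\varepsilon)$ by (H). This proves (b) and (c).

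If $\delta n^2\le(1-\sigma/3)/2$, then $\operatorname{Re}S_n\gtrsim1$. Otherwise $n\asymp\delta^{-1/2}$, and (H) gives
$$\operatorname{Im}S_n\gtrsim\max(\sqrt\delta,\sqrt\varepsilon)\gtrsim\max(1/n,\sqrt\varepsilon).$$
This proves (a).

For (d), take any integers $n,n'$ with $j=|n-n'|\ge1$. If $|n'|\le2j$, then $|S_n|\lesssim j^2$ and $|S_{n'}|\gtrsim1/j$. If $|n'|>2j$, then (3.5) and (a) give
$$|S_n-S_{n'}|\lesssim jE_{n'}/|n'|\lesssim j|S_{n'}| .$$
Thus $|S_n|\lesssim j^3|S_{n'}|$, and the same holds with $n$ and $n'$ exchanged. So $\mu_{n'}/\mu_n$ and $|k_{n'}/k_n|$ are $O(j^C)$.

If the sum $n'$ contains $n_1$, then $j\le mL$, and (d) follows. If it does not, then $|n'|\le mL$, and (d) follows from (a).

For (e), denote the sum by $\Delta$. Since $\operatorname{Re}\Delta\ge\ell_n|k_n|$, the claim is clear for high $n$. Let $n$ not be high, so that $|k_n|\gtrsim n$. There are two cases.

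- If $n$ exceeds a large multiple of $L^{3/2}$, then $n_1>0$. The numbers $k_n$ and $k_{n_1}$ lie in the same quadrant, so $|k_n+k_{n_1}|\ge|k_n|$. The other terms contribute at most $|k_n|/2$.
- Otherwise $n_*\lesssim L^{3/2}$, and it suffices to prove $|\Delta|\gtrsim n_*^{-3}$. If $dn_*^3$ is small, then $\Delta=2in/c+O(dn_*^3)$ by (5.1). If it is not, then $\operatorname{Re}\Delta\gtrsim d\gtrsim n_*^{-3}$ by (c). ∎

**Lemma 3.** (i) *If $\sum\mu_n|P_n|$ is at most a small multiple of $\sqrt\varepsilon$, then (3.6) has a unique small solution $y=S^{-1}(P-Q[P])$. With $C$ independent of $m$,*
$$|Q_m|\le(C\varepsilon^{-1/2})^{m-1}|n_2|\cdots|n_m|. \tag{5.2}$$

(ii) *For $n\ne0$ we have $|Q_m|+|G_m|\lesssim\mu_n^{m-1}L^C$.*

(iii) *Let $G_3^*(v)=\alpha_1v^3+\alpha_2\langle v^2\rangle v$. For $n\ne0$ we have $|G_2-\alpha|+|G_3-G_3^*|\lesssim d\,n_*^C$.*

*Proof.* (i) Use the norm $\sum E_n|y_n|$. By (3.8) and Lemma 2(a), the map $y\mapsto S^{-1}(P-\mathcal Q[y])$ is a contraction on a ball whose radius is a small multiple of $\sqrt\varepsilon$. On this ball $\mathcal Q[y]=O(\varepsilon)$ in $\ell^1$. Cauchy's inequality gives
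$$|Q_m|\le C^m\varepsilon^{-(m-2)/2}\prod_j\mu_{n_j}.$$
Estimating $\mu_{n_1}\lesssim\varepsilon^{-1/2}$ and $\mu_{n_j}\lesssim|n_j|$ for $j\ge2$, we obtain (5.2).

(ii) Iteration of (3.6) writes $Q_m$ as a finite sum over rooted trees with $m$ leaves. Each inner vertex is an operator $\mathcal Q_j$ with $j\ge2$. Each edge entering a vertex carries a partial sum $n'$ and a factor $S_{n'}^{-1}$. By (3.8), the term is bounded by a constant times the product of the $\mu_{n'}$ over these edges.

At most $m-1$ edges lie on the path from the leaf $n_1$ to the root. Each of them contributes $O(L^C\mu_n)$ by Lemma 2(d). Every other edge contributes $O(L)$. This proves the bound for $Q_m$.

For $G_m$ we use induction. In each composition in (4.4), the second largest argument of either operator is $O(L)$. By Lemma 2(d), the right side of (4.4) is $O(|k_n|\mu_n^{m-1}L^C)$. Now apply Lemma 2(e).

(iii) By (ii), we may assume that $dn_*^{C'}$ is small for a large fixed $C'$. In the rest of this proof, equalities hold up to errors $O(dn_*^C)$ in the symbols of degree at most three. The viscous and inertial terms are errors of this size.

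Let $D\ge1$. The identity
$$DB\varphi_r=r^{-2}\int_0^r\varphi_t\,r'^2dr'$$
and Lemma 1 show that the symbols of $F$ are $O(n_*/D)$. Then (3.1) gives $pw=1$.

Let $D<1$. For $n\ne0$ we have $\chi_n=O(\sqrt D)$. By (3.1), $\bar\varphi$ equals its mean, and so $pw^\gamma=Z$, where $Z=\bar\varphi_0^{\,\gamma}$ is constant in time. Only the part of $Z-1$ that is quadratic in $P$ affects the nonzero harmonics up to degree three.

By (3.3), the functions $\psi'_{n_j}$ are concentrated within distance $O(\sqrt D)$ of $r=1$. Up to $O(\sqrt D)$ we may therefore replace $r^3$ by $1$ in (3.1) and use
$$\int_0^1\psi'_{n_j}dr=\int_0^1(\psi_{n_1}\psi_{n_2})'dr=1 .$$
Since $\langle P\rangle=0$, the means $q_0$ and $y_0$ are of second order in $P$. To this order we obtain
$$\bar\varphi_0=1-gq_0+g\Big(\frac1{3\gamma}-\frac{gK_1}2\Big)\langle q^2\rangle .$$
Substituting $q=\ln Z-\gamma\ln(1-y)$ gives
$$Z-1=-(\gamma-1)\Big(y_0+\tfrac16\big(1+3(\gamma-1)K_1\big)\langle y^2\rangle\Big). \tag{5.3}$$

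In both cases, with $Z=1$ if $D\geq 1$, the pressure law up to degree three is
$$P=c^2y+a_2y^2+a_3y^3+(Z-1)(1+\Gamma y).$$
Its mean gives $c^2y_0+a_2\langle y^2\rangle+Z-1=0$. Together with (5.3), this yields $Z-1=Z_2\langle y^2\rangle$. Inverting the pressure law, we find for the nonzero harmonics
$$Q_2(v)=\frac{a_2}{c^4}v^2,\qquad Q_3(v)=\Big(\frac{a_3}{c^6}-\frac{2a_2^2}{c^8}\Big)v^3+2\alpha_2\langle v^2\rangle v .$$
By (5.1), we may put $k_n=in/c$ in (4.4). Then $G_2=Q_2/2=\alpha$, and
$$G_3(v)=\tfrac12Q_3(v)+\tfrac23\alpha^2v^3=G_3^*(v).$$
All these steps involve finitely many operations with uniformly nonzero denominators. The errors therefore remain $O(dn_*^C)$. ∎

## 6. Justification of the extended equation

Choose $c_0$ so that $\operatorname{Re}k_n\ge4\lambda$ for $n\neq 0$. We may increase $s$, so let it exceed all the exponents $C$ that occur. Since $|n|\le mn_*$, an operator with symbol $O(L^C)$ is bounded on $X_s$. An operator with symbol $O(n_*^C)$ loses a fixed number of derivatives.

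Define
$$(J_+h)_n=\int_0^xk_ne^{-k_n(x-x')}h_n(x')dx',\qquad (J_-h)_n=\int_x^\infty k_ne^{-k_n(x'-x)}h_n(x')dx'.$$
These operators increase the weighted supremum of the $n$th harmonic by a factor of at most $2/\ell_n$. By Lemma 2(b),
$$\|J_\pm h\|_s\lesssim\varepsilon^{-1}\|h\|_s,\qquad \|J_\pm h\|_s\lesssim d^{-1}\|h\|_{s+1}. \tag{6.1}$$

Call an operator *admissible* if it is a finite sum of multilinear operators of degree at least two with symbols $O(\varepsilon\mu_nL^C)$. Since $\varepsilon\mu_n\lesssim\sqrt\varepsilon$, Lemma 3(ii) shows that $G^N$ is admissible. So is the operator $\varepsilon G_2+\varepsilon^2G_3^*$ of (4.6).

For admissible $G$, Lemma 2(b) shows that $J_\pm G$ and its first two derivatives are uniformly bounded on bounded subsets of $X_s$. They need not be small. The next lemma replaces smallness.

**Lemma 4.** *Let $\mathcal A$ be the linear operator obtained from an admissible operator by fixing all arguments but one in a bounded subset of $X_s$, or an average of such operators. For small $\varepsilon$, the operators $I-J_\pm\mathcal A$ have uniformly bounded inverses on $X_s$.*

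*Proof.* The operator $\mathcal A$ acts pointwise in $x$. Its matrix elements are at most $\varepsilon\mu_ne^{-\lambda x}A_{nn'}$, where the matrix $(A_{nn'})$ is uniformly bounded on $\ell^1$ with weight $|n|^s$.

Divide the half-line into $j$ intervals of length $\theta/\varepsilon$ and the remaining half-line. With respect to this division, $J_\pm\mathcal A$ is block triangular, and its blocks are uniformly bounded.

For any $n_0$, Lemma 2(a,b) bounds the diagonal block of a finite interval by
$$C\sup_n\varepsilon\mu_n\min\Big(\frac{\theta|k_n|}\varepsilon,\frac2{\ell_n}\Big)\lesssim\theta n_0^{5/2}+\sqrt\varepsilon+\frac1{n_0}.$$
Choose $n_0$ large, and then $\theta$ and $\varepsilon$ small, so that this norm is at most $1/2$.

The last diagonal block has norm at most $Ce^{-\lambda j\theta/\varepsilon}$. Since $\lambda\gtrsim\varepsilon$, this is at most $1/2$ for a fixed large $j$. The number of blocks is thus bounded independently of the parameters. Forward or backward substitution gives the inverse. ∎

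*Proof of the theorem.*

**Step 1. A global reference solution.** Let $\Pi$ be the projection onto $|n|\le\varepsilon^{-1/2}$, and consider
$$v^0_x+kv^0=\frac{\varepsilon\alpha}c\,\Pi\,\partial_t(\Pi v^0)^2,\qquad v^0|_{x=0}=f. \tag{6.2}$$
The higher harmonics are $e^{-k_nx}f_n$. The function $U=\Pi v^0$ solves a finite system of ordinary differential equations.

On the harmonics of $U$, Lemma 2(c) gives $\operatorname{Re}k_n\ge2\lambda+c_1\varepsilon n^2$ with $c_1>0$. Let $|\cdot|_2$ be the $L^2$ norm over a period. The nonlinear term is orthogonal to $U$, so
$$\tfrac12\tfrac d{dx}|U|_2^2+2\lambda|U|_2^2+c_1\varepsilon|U_t|_2^2\le0 .$$
Hence $U$ exists for all $x$, and $\varepsilon\int_0^\infty|U_t|_2^2dx\lesssim1$.

For $j\ge1$, use $|\partial_t^j(U^2)|_2\lesssim\|U\|_{L^\infty}|\partial_t^jU|_2$ and $\|U\|_{L^\infty}\lesssim|U_t|_2$. Young's inequality gives
$$\tfrac12\tfrac d{dx}|\partial_t^jU|_2^2+2\lambda|\partial_t^jU|_2^2\le C\varepsilon|U_t|_2^2\,|\partial_t^jU|_2^2 .$$
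By Gronwall's inequality, $|\partial_t^jU|_2\lesssim e^{-2\lambda x}$ for every $j$. Thus $v^0$ is uniformly bounded in every $X_s$.

**Step 2. Solutions of the one-way equations.** Let $G$ be $G^N$ or $\varepsilon G_2+\varepsilon^2G_3^*$. We compare $G[v^0]$ with $k^{-1}$ times the right side of (6.2). There are three differences, each estimated with a fixed loss of derivatives.

- The quadratic symbols are $\varepsilon G_2$ and $\varepsilon\alpha\sqrt{S_n}/c$. They differ by $O(\varepsilon d\,n_*^C)$, by Lemma 3(iii) and (5.1).
- Removing the projections costs $O(\varepsilon^2)$.
- The terms of higher degree are $O(\varepsilon^2)$.

Since $\varepsilon\lesssim d$, the second bound in (6.1) gives
$$\|v^0-e^{-kx}f-J_+G[v^0]\|_s\lesssim\varepsilon .$$

Now consider
$$v=e^{-kx}f+J_+G[v]+\mathcal E[v]. \tag{6.3}$$
Suppose that the norm and the Lipschitz constant of $\mathcal E$ are $O(\varepsilon)$ on the unit ball about $v^0$. By Lemma 4, $I-J_+G'[v^0]$ has a uniformly bounded inverse. The second derivative of $J_+G$ is bounded. The contraction principle therefore gives a solution with $\|v-v^0\|_s\lesssim\varepsilon$. Taking $\mathcal E=0$ proves statement 2.

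We also obtain a comparison estimate. Suppose that $v$ and $\tilde v$ lie in a fixed ball of $X_s$ and satisfy (6.3) with last terms $\mathcal E$ and $\tilde{\mathcal E}$. Apply Lemma 4 to the average of $G'$ over the segment joining them. This gives
$$\|v-\tilde v\|_s\lesssim\|\mathcal E-\tilde{\mathcal E}\|_s. \tag{6.4}$$

**Step 3. Solution of the full system.** Put $N'=2N+4$ and $G=G^{N'}$. By (4.4), equation (4.3) is
$$z_x-kz=-k\big(\mathcal A[v]z+\mathcal R[v]\big),$$
where
$$\mathcal A[v]z=k^{-1}G'[v]kz,\qquad \mathcal R[v]=\big(Q^\varepsilon[v]+k^{-1}G'[v]kG[v]\big)_{>N'} .$$
The subscript selects the terms of degree greater than $N'$, and zero harmonics are discarded.

By Lemma 2(d), $\mathcal A[v]z$ is admissible as an operator in $(v,z)$. By (5.2),
$$\|\varepsilon^{m-1}Q_m(v)\|_s\le m^s(C\sqrt\varepsilon)^{m-1}\|v\|_s^m .$$
The second part of $\mathcal R$ is a finite sum of terms of degree $m>N'$, with symbols $O((\varepsilon\mu_n)^{m-1}L^C)$. Hence, on bounded sets, the norm and the Lipschitz constant of $\mathcal R$ are $O(\varepsilon^{N'/2})$.

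By Lemma 4, the equation for $z$ has the unique solution in $X_s$
$$z[v]=(I-J_-\mathcal A[v])^{-1}J_-\mathcal R[v].$$
Equation (4.2) with $v|_{x=0}=f$ is now (6.3) with $\mathcal E[v]=J_+z[v]$. Using the first bound in (6.1) twice, we see that the norm and the Lipschitz constant of $\mathcal E$ are
$$O(\varepsilon^{N'/2-2})=O(\varepsilon^N).$$

Step 2 gives a solution $v^{\rm ex}$. Because $s$ is large, we may differentiate (4.2), and so $v^{\rm ex}$ satisfies (4.1). Lemma 3(i) applies to $P=\varepsilon v^{\rm ex}$ and gives $y=O(\varepsilon)$. Lemma 1 then gives $\varphi$. This proves statement 1.

For uniqueness, let $v$ be any solution of (4.1) in a fixed ball of $X_s$, with boundary value $f$. Interpolation between $v_n$ and $v_n''$ on intervals of length $1/|k_n|$ shows that $k^{-1}v_x\in X_s$. The function $z$ defined by (4.2) thus belongs to $X_s$ and equals $z[v]$. For two such solutions, (6.4) gives $\|v-\tilde v\|_s\lesssim\varepsilon^N\|v-\tilde v\|_s$, so they coincide. For the one-way equations, uniqueness follows directly from (6.4).

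**Step 4. Error estimates.** Carry out Steps 2 and 3 with a larger index, so that a fixed loss of derivatives is harmless.

The function $v^{\rm ex}$ satisfies (6.3) with $G=G^N$ and
$$\mathcal E=J_+\big(G^{N'}-G^N\big)[v^{\rm ex}]+J_+z[v^{\rm ex}].$$
The symbols of $G^{N'}-G^N$ are $O(\varepsilon^Nn_*^C)$. By (6.1), $\|\mathcal E\|_s\lesssim\varepsilon^N/d+\varepsilon^N\lesssim\varepsilon^N/d$. Then (6.4) gives the estimate for $v^N$.

By Lemma 3(iii), the symbols of $G^{N'}-\varepsilon G_2-\varepsilon^2G_3^*$ are $O\big((\varepsilon^2d+\varepsilon^3)n_*^C\big)$. The same argument gives the error $O(\varepsilon^2)$ for (4.6). ∎

## 7. Nearly isothermal and nearly adiabatic waves

The stiffness of the gas has the expansions
$$\Phi_n=1+\frac{g}{15}\,\frac{in}D-\frac{g(10-7g)}{1575}\Big(\frac{in}D\Big)^2+O\Big(\frac{|n|^3}{D^3}\Big)\qquad(D\ge1), \tag{7.1}$$
$$\Phi_n=\gamma-3\gamma(\gamma-1)\sqrt{\frac D{in}}+O(D)\qquad(D<1,\ n\ne0). \tag{7.2}$$
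The first correction in (7.1) agrees with the pressure law used in [6, 7]. The second has the opposite sign to the corresponding term there. The sign in (7.1) is forced by $\operatorname{Re}\Phi_n\ge1$.

Define
$$\mathcal T=-\frac g{15D}\,\partial_t^2\quad(D\ge1),\qquad \mathcal T=3\gamma(\gamma-1)\sqrt D\,\partial_t^{1/2}\quad(D<1),$$
and consider the equation
$$\tilde v_x+\frac1c\tilde v_t+\frac1{2c^3}\big(\mathcal T\tilde v-\eta\tilde v_{tt}-\delta\tilde v_{ttt}\big)=\frac{\varepsilon\alpha}c(\tilde v^2)_t,\qquad\tilde v|_{x=0}=f. \tag{7.3}$$
For $D\ge1$ this is the Burgers–Korteweg–de Vries equation. For $D<1$ it is an equation with half-order thermal damping, of the type proposed in [2].

**Corollary.** *Assume the hypotheses of the theorem. If $D<1$, assume also that $\eta\ge\varepsilon/\Lambda$. Then (7.3) has a global solution, and, after decreasing $c_0$ if necessary,*
$$\|P/\varepsilon-\tilde v\|_s\le Cd .$$

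*Proof.* The linear symbol $\tilde k_n$ of (7.3) satisfies $\operatorname{Re}\tilde k_n\gtrsim d+\varepsilon n^2$ for all $n\ne0$. The estimates of Step 1 therefore apply to all Galerkin approximations of (7.3). In the limit they give a solution that is uniformly bounded in every $X_s$.

By (7.1) and (7.2), $k_n-\tilde k_n=O(d^2|n|^C)$. By Lemma 3(iii) and (6.1), $\tilde v$ satisfies (6.3) with $G=\varepsilon G_2$ and
$$\|\mathcal E\|_s\lesssim(d^2+\varepsilon d)/d\lesssim d .$$
Now apply (6.4) and the theorem with $N=2$. ∎

For example, if $\eta\asymp\delta\asymp\sqrt D\asymp\varepsilon$, the equation with the half-order derivative has relative error $O(\varepsilon)$ on the whole half-line. At intermediate $D$ we have $d\asymp1$, and the corollary gives no accuracy, while (4.6) keeps the error $O(\varepsilon^2)$.

## 8. Conclusion

We have derived the extended equation (4.6) from the model with heat conduction inside the bubbles, without assuming that the gas is nearly isothermal. Its coefficients are explicit for every $D$. Its solutions exist at all distances and give the pressure with relative error $O(\varepsilon^2)$, uniformly in $D$. The hierarchy (4.5) reaches any prescribed order of accuracy with the same uniformity.

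The results concern periodic signals, identical bubbles and an incompressible liquid, under the damping condition (H). The constants depend on the bound $\Lambda$, so the limit of infinite Reynolds number is not covered.
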